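\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Vfa}{{\widetilde{\mathcal V}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\OK}{{\mathcal O_K}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ab}{{\overline A}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\dega}{\widehat{\deg}\,}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lim}{Lim}
\renewcommand{\phi}{\varphi}
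\renewcommand{\epsilon}{\varepsilon}

\title[Cauchy determinants and formal-analytic arithmetic surfaces]{Cauchy determinants and degree bounds on formal-analytic arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note is devoted to the theorem of Bost and Charles that bounds the degree of a morphism of arithmetic surfaces through which a \emph{pseudoconcave formal-analytic arithmetic surface} lifts. We derive it, in full generality, from Jensen's formula and the product formula. One lemma on determinants, proved by induction on their size, is applied twice: first to a \emph{Cauchy determinant} on the target, then to an interpolation determinant on the source.

The same argument shows that the meromorphic functions on a pseudoconcave surface are algebraic, and gives the bound of Bost and Charles on the degree of their field. It uses neither the arithmetic Hodge index theorem, nor the arithmetic Hilbert--Samuel formula, nor any geometry of numbers.
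\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Formal-analytic arithmetic surfaces: definitions}
We begin with the objects of \cite{BC} that enter the statements. Throughout, $K$ is a number field. An \emph{arithmetic surface} is an integral normal scheme of dimension $2$, flat, separated and of finite type over $\OK$.

\subsubsection{}
A smooth formal-analytic arithmetic surface $\Vfa$ over $\OK$ has a formal part $\Spf B$, where, for some fractional ideal $\mathfrak a$:
$$B=\prod_{k\geq 0}\mathfrak a^kz^k\subset K[[z]].$$
Setting $z=0$ defines a section $P$. For each embedding $\sigma:K\to\C$, it also has an analytic part. This is a compact connected Riemann surface $V_\sigma$ with non-empty smooth boundary, with an interior point $P_\sigma$ whose formal neighborhood is identified with $\Spf\C[[z]]$. These data are compatible with complex conjugation.

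Let $g_\sigma$ be the Green function of $V_\sigma$ with pole at $P_\sigma$, and $\mu_\sigma$ the harmonic measure of $P_\sigma$ on $\partial V_\sigma$. One calls $\Vfa$ \emph{pseudoconcave} when the Arakelov degree of the normal bundle of $P$ is positive:\footnote{In the limit, $z$ stands for any analytic coordinate that agrees with $z$ to first order.}
$$\lambda:=\dega\overline N_P\Vfa=\log \mathrm N\mathfrak a+\sum_\sigma\lim_{P_\sigma}\,(g_\sigma+\log|z|)>0.$$

The field $\cM(\Vfa)$ consists of the elements of $\mathrm{Frac}\,B$ that extend meromorphically to every $V_\sigma$. A \emph{morphism} $\alpha:\Vfa\to U$ to an arithmetic surface is an $\OK$-morphism $\Spf B\to U$ that extends to holomorphic maps $\alpha_\sigma:V_\sigma\to U_\sigma(\C)$. All these extensions are required up to the boundary. A non-constant morphism embeds the function field $K(U)$ in $\cM(\Vfa)$. When $U$ is projective, an arbitrary $K$-embedding of $K(U)$ in $\cM(\Vfa)$ is called a non-constant \emph{meromorphic map} $\Vfa\dashrightarrow U$.

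\subsubsection{}\label{defD}
For a non-constant morphism $\alpha$, let $A$ be the section $\alpha(P)$ of $U$. For a meromorphic map, choose a sequence $\pi:\mathcal S\to\Spec B$ of blow-ups of closed points after which $\alpha$ becomes a morphism $\alpha'$, and let $A:=\alpha'_*\pi^*P$. In both cases the generic fiber of $A$ is a rational point $Q$, and we let $t\in K(U)$ be a local parameter at $Q$.

The self-intersection of the Arakelov divisor $\Ab:=(A,(\alpha_{\sigma*}g_\sigma))$ is the height of $A$ with respect to $\Ab$, plus the integral of the Green function against its curvature \cite[\S\S3.3, 4.5]{BC}. Written out by means of $t$, this definition reads:
\begin{equation}\label{self}
\Ab\cdot\Ab=\dega\big((A-\dv t)\cdot A\big)+\sum_\sigma\Big(\lim_Q\,(\alpha_{\sigma*}g_\sigma+\log|t|)+\int(\alpha_{\sigma*}g_\sigma)\circ\alpha_\sigma\,d\mu_\sigma\Big).
\end{equation}
The invariant of Bost and Charles is:
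$$D(\alpha):=\Ab\cdot\Ab/\lambda.$$

\subsection{Main results}
We give new proofs of the central theorem of \cite{BC} and of its companion on meromorphic functions.

\begin{theorem}[{\cite[Theorem 8.1.2]{BC}}]\label{main}
Assume that $\Vfa$ is pseudoconcave. Let $f:U'\to U$ be an $\OK$-morphism of arithmetic surfaces, and $\beta:\Vfa\to U'$ a morphism such that $\alpha:=f\circ\beta$ is non-constant. Then $f$ is dominant and generically finite, $D(\beta)\geq1$, and:
$$\deg f\leq\frac{D(\alpha)}{D(\beta)}.$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 8.3.1]{BC}}]\label{mero}
Assume that $\Vfa$ is pseudoconcave. Every non-constant morphism or meromorphic map $\alpha$ from $\Vfa$ to $U$ satisfies:
$$[\cM(\Vfa):K(U)]\leq D(\alpha).$$
In particular, $\cM(\Vfa)$ is either $K$ or a function field in one variable over $K$.
\end{theorem}

The arithmetic Lefschetz--Nori theorem is deduced from Theorem \ref{main} in \cite[\S9.2]{BC} by lifting $\alpha$ to \'etale covers. We do not repeat this deduction, nor that of the finite generation of the algebra $\cO(\Vfa)$.

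\subsection{Earlier proofs, and the present one}

\subsubsection{}
In \cite{BC}, Theorem \ref{main} is obtained by transposing an argument of Nori \cite[Lemma 5.1]{Nori}. Its essential input is the Hodge index theorem of Faltings and Hriljac \cite{Fal,Hri}, extended to Green functions of class $L^2_1$ in \cite{Bos99}. Theorem \ref{mero} requires in addition an algebraicity theorem, based on the $\theta$-invariants of lattices of infinite rank \cite{Bos20}. A second proof of the weaker bound $\deg f\leq D(\alpha)$, in \cite[\S8.2]{BC}, combines these invariants with the arithmetic Hilbert--Samuel formula \cite{Zha}.

For maps from a disc to the projective line, Calegari, Dimitrov and Tang reach the constant $D(\alpha)$ by the slope method of \cite{Bos01}, and they allow denominators. Their proof still appeals to the Hilbert--Samuel formula; see \cite[\S7]{CDT24} and \cite[\S2.3]{CDT25}. Their elementary arguments, in \cite[\S2]{CDT21} and \cite[\S6 and Appendix B]{CDT24}, lead to larger constants.

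\subsubsection{}
Our proof rests on one observation. A determinant $\det(h_j(x_i))$ vanishes when two of the points $x_i$ coincide. Jensen's formula, applied to one variable after the other, therefore yields one local self-intersection number for each pair of points (Lemma \ref{det}).

We first apply this to the Cauchy determinant, which on the projective line is $\det(1/(y_j-x_i))$. Its trivial upper bound then turns into a sharp upper bound for the Vandermonde determinant of the $1/y_j$. This step takes the place of the Hodge index and Hilbert--Samuel theorems. A second application, followed by the product formula, bounds the degree. Since the source is not assumed to be algebraic, both theorems are obtained at once.

\subsubsection{}
The ingredients are classical. Comparing an analytic bound for a determinant with the product formula is the method of Borel and P\'olya \cite{Pol}, and of Laurent's interpolation determinants \cite{Lau}. Our count of orders of vanishing is that of the slope method. Determinants vanishing along the diagonals occur in Weil's proof of the Castelnuovo inequality \cite{Wei}, and in \cite{Fal}. Cauchy determinants on curves are studied in \cite{Fay}; in the plane, they are a standard way of bounding Coulomb energies \cite{Fro}. Laplace's expansion is applied to generalized Vandermonde determinants in \cite{Bro}. The Green functions that we use at finite places are those of \cite{Rum} and \cite{BCL}. What appears to be new is the proof of Proposition \ref{cauchy}, and the resulting derivation of the two theorems from Lemma \ref{det}.

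\subsection{Contents of the note}
Section \ref{S1} contains the lemma on determinants, and Section \ref{S2} its two applications. Section \ref{S3} checks its hypotheses at each place. Theorem \ref{main}, and the bound of Theorem \ref{mero} for morphisms, follow in Section \ref{S4}. Section \ref{S5} is needed only for meromorphic maps.

\subsection{Conventions and notation}
A \emph{place} $v$ is an embedding of $K$ in $C_v=\C$ or $C_v=\overline\Q_p$, with $|p|=1/p$ in the second case. The product formula then reads $\sum_v\log|c|_v=0$ for $c\in K^\times$. We let $\epsilon_v=1$ if $v$ is Archimedean, and $\epsilon_v=0$ otherwise. For finite $v$, the closures of $K$ and $\OK$ in $C_v$ are denoted by $K_v$ and $\cO_v$. The divisor of poles of $h$ is $\dv_\infty h$, and functions of a point are extended to divisors by linearity.

Besides textbook algebra and function theory, we use one fact: on a normal flat curve of finite type over $\OK$ or $\cO_v$, every Weil divisor has a positive multiple that is Cartier \cite{MB}. It is already needed to define \eqref{self}, and is trivial for regular surfaces.

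\section{Jensen's formula and determinants}\label{S1}

In this section, we introduce a notation that covers algebraic curves and formal-analytic surfaces at all places, and we prove the lemma on determinants.

\subsection{Pointed curves and potentials}

\subsubsection{}
A \emph{pointed curve} $(Z,P)$ will be one of the following two objects. Each comes with a field $F\subset K((z))$ and, at every place, with a set $Z_v$ and a field $F_v\subset C_v((z))$ of functions on $Z_v$ that contains $F$.
\begin{enumerate}
\item[(a)] A smooth projective connected curve over $K$ with a rational point $P$ and a local parameter $z$ at $P$. Here $F=K(Z)$, $Z_v=Z(C_v)$ and $F_v=C_v(Z)$.
\item[(b)] The surface $\Vfa$, with $F=\cM(\Vfa)$. For Archimedean $v$, $F_v$ is the field of meromorphic functions on $Z_v=V_v$. For finite $v$, let $z_v$ be a generator of $\mathfrak a\cO_vz$. Then $Z_v$ is the disc $|z_v|<1$ in $C_v$, and $F_v$ is the fraction field of $\cO_v[[z_v]]\otimes_{\cO_v} C_v$.
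\end{enumerate}
Every $h\in F_v^\times$ has finitely many zeros and poles in $Z_v$; on the $p$-adic disc, this follows from the Weierstrass preparation theorem. We denote by $\lc h$ the first non-zero coefficient of its expansion in $z$.

A \emph{mean} on $Z_v$ is a positive linear form $\mu$, with $\mu(1)=1$, on a vector space of real functions on $Z_v$ that is stable under $\max$. These functions are defined and compared only outside finite sets, and are called \emph{integrable}.

\begin{definition}\label{pot}
A \emph{potential} at $v$ is a pair $(G,\mu)$, where $G:Z_v\to\R$ is non-negative outside $P$, and $\mu$ is a mean for which $G$ and all the $\log|h|$, $h\in F_v^\times$, are integrable, subject to two conditions.

\smallskip\noindent
$\bP_1$ (Jensen's formula): for every $h\in F_v^\times$,
$$\mu(\log|h|)=\log|\lc h|+G(\dv h).$$

\noindent
$\bP_2$: for every $u\in F^\times$ that vanishes at $P$, and for $N\geq2$,
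$$\theta_v(u,N):=\sup_{c_1,\dots,c_N\in C_v}\mu\big(\max_j\log^+|u-c_j|^{-1}\big)=O(\log N).$$

An \emph{adelic potential} is a family $\bG=(G_v,\mu_v)_v$ of potentials such that:

\smallskip\noindent
$\bP_3$: given $h\in F^\times$ and $u$ as above, for all but finitely many $v$, the function $G_v$ vanishes at $P$ and at the zeros and poles of $h$, and for all $N$:
$$\mu_v(G_v)=\mu_v\big(\big|\log|h|\big|\big)=\theta_v(u,N)=0.$$

Its \emph{energy} is the finite sum:
$$E(\bG):=\sum_vE_v(\bG),\quad\text{where}\quad E_v(\bG):=G_v(P)+\mu_v(G_v).$$
\end{definition}

The model is the pair $(g_\sigma,\mu_\sigma)$, where $g_\sigma$ is assigned at its pole the finite value $\lim(g_\sigma+\log|z|)$. Conditions $\bP_2$ and $\bP_3$ serve only to control error terms.

\subsection{The lemma on determinants}

\begin{lemma}\label{det}
Let $(G,\mu)$ be a potential at $v$, and $\fd$ an effective divisor on $Z_v$, of multiplicity $k_0$ at $P$. Let $h_1,\dots,h_n\in F_v$ be linearly independent over $C_v$, with $\dv h_j\geq-\fd$. Denote by $k_1<\dots<k_n$ the orders at $P$ of the non-zero elements of their span, and by $\delta\neq0$ the determinant of the coefficients of $z^{k_i}$ in $h_j$.

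Assume that, for some $c\in\R$, some integrable $\phi$, and all $x_1,\dots,x_n$ outside some finite subset of $Z_v$:
\begin{equation}\label{hyp}
\log|\det(h_j(x_i))|\leq c+\sum_i\phi(x_i).
\end{equation}
Then:
\begin{equation}\label{concl}
\log|\delta|+G(P)\sum_{j=1}^n(k_0+k_j)+\binom n2\mu(G)\leq c+n\big(\mu(\phi)+G(\fd)\big).
\end{equation}
\end{lemma}

\begin{proof}
After a change of basis, which replaces $c$ by $c-\log|\delta|$, we may assume that $h_j=z^{k_j}+\cdots$ and $\delta=1$. We add $P$ and the support of $\fd$ to the excluded set, and argue by induction on $n$. For $n=0$, both inequalities say that $c\geq0$.

Fix $x_2,\dots,x_n$ outside the excluded set, and suppose that the minor $M:=\det(h_j(x_i))_{i,j\geq2}$ is not zero, so that these points are distinct. As a function of $x_1$, the full determinant is an element $h$ of $F_v$. It has order $k_1$ at $P$ and leading coefficient $M$, and it vanishes at $x_2,\dots,x_n$. Hence the divisor:
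$$\dv h+\fd-(k_0+k_1)P-x_2-\dots-x_n$$
is effective and does not contain $P$, and $G$ is non-negative on it. By $\bP_1$ and \eqref{hyp}:
$$\log|M|+(k_0+k_1)G(P)+\sum_{i\geq2}G(x_i)-G(\fd)\leq\mu(\log|h|)\leq c+\mu(\phi)+\sum_{i\geq2}\phi(x_i).$$
The resulting bound on $\log|M|$ also holds when $M=0$. So $h_2,\dots,h_n$ satisfy \eqref{hyp} with the function $\phi-G$ and the constant $c+\mu(\phi)+G(\fd)-(k_0+k_1)G(P)$. The inductive hypothesis for them is precisely \eqref{concl}.
\end{proof}

\section{The Cauchy determinant and the degree inequality}\label{S2}

In this section, $(X,Q)$ is a pointed curve of type (a), with local parameter $t$, endowed with an adelic potential $\bH=(H_v,\nu_v)_v$.

\subsection{The Cauchy kernel}

\subsubsection{}
Let $X^\circ$ be an affine neighborhood of $Q$ on which $t$ is regular and vanishes only at $Q$. On $X^\circ\times X^\circ$, the divisor of $t(y)-t(x)$ is the sum of the diagonal $\Delta$ and of an effective divisor that avoids $(Q,Q)$. Choose a function $\kappa=\sum_{l=1}^rb_l(y)b'_l(x)$ in the ideal of the latter, with $\kappa(Q,Q)=1$, and expand at $x=Q$ the kernel:
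$$S(y,x):=\frac{\kappa(y,x)}{t(y)-t(x)}=\sum_{k\geq0}s_k(y)\,t(x)^k,\qquad s_k\in K(X).$$
On the projective line, one may take $\kappa=1$, and then $s_k=t^{-k-1}$.

The poles of $S$ on $X\times X$ are bounded by $\Delta+\fd\times X+X\times\fd$, for some effective divisor $\fd$ on $X$ supported outside $X^\circ$. Moreover, if $\kappa=\sum_j\kappa_j(y)t(x)^j$, then $s_k=\sum_{j\leq k}\kappa_jt^{j-k-1}$, and $\kappa_0(Q)=1$. Consequently, for $y\in X^\circ$ and $k\geq0$:
\begin{equation}\label{poles}
\dv S(y,\cdot)\geq-\fd-y,\qquad\dv s_k\geq-\fd-(k+1)Q,\qquad\ord_Qs_k=-k-1.
\end{equation}
In particular, the $s_k$ are linearly independent.

\subsubsection{}
Let $\rho_v:=\log\max_l(1,|b_l|_v,|b'_l|_v)$, and:
$$\eta_v(N):=\epsilon_v\log(rN)+\nu_v(\rho_v)+\theta_v(t,N)+H_v(\fd).$$
By $\bP_2$ and $\bP_3$, this is $O(\log N)$, and vanishes outside a finite set of places independent of $N$.

\begin{proposition}\label{cauchy}
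For $y_1,\dots,y_N$ in $X^\circ(C_v)\setminus\{Q\}$, the determinant $W:=\det(s_{k}(y_j))_{0\leq k<N,\,1\leq j\leq N}$ satisfies:
$$\log|W|\leq-\binom N2E_v(\bH)+\sum_j\big(NH_v(y_j)+\rho_v(y_j)\big)+N\eta_v(N).$$
\end{proposition}

\begin{proof}
We may assume that $W\neq0$. Apply Lemma \ref{det} to the functions $h_j:=S(y_j,\cdot)$ and to the divisor $\fd+\sum_jy_j$. Here $k_0=0$, the orders $k_1,\dots,k_N$ are $0,\dots,N-1$, and $\delta=W$. Bounding each of the $N!$ terms of $\det(S(y_j,x_i))$ separately, we see that \eqref{hyp} holds with:
$$c=\epsilon_vN\log(rN)+\sum_j\rho_v(y_j)\quad\text{and}\quad\phi=\rho_v+\max_j\log^+|t-t(y_j)|^{-1}.$$
Since $\nu_v(\phi)\leq\nu_v(\rho_v)+\theta_v(t,N)$, the assertion follows from \eqref{concl}.
\end{proof}

\subsection{The degree inequality}

\subsubsection{}
Let $(Z,P)$ be a pointed curve of either type, with an adelic potential $\bG=(G_v,\mu_v)_v$. A \emph{map} $\alpha:(Z,P)\to(X,Q)$ is a $K$-embedding $h\mapsto h\circ\alpha$ of $K(X)$ in $F$ under which $P$ lies over $Q$. It induces maps $Z_v\to X_v$ with finite fibers. We let:
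$$\tau:=\lc(t\circ\alpha)\in K^\times.$$
We say that $\bH$ is \emph{adapted} to $(\bG,\alpha)$ if, at every place, $H_v\circ\alpha$ is integrable and the following projection formula holds:
\begin{equation}\label{adapted}
\mu_v(H_v\circ\alpha)+G_v(\alpha^*Q)+\log|\tau|_v=E_v(\bH).
\end{equation}

\begin{theorem}\label{ineq}
If $\bH$ is adapted to $(\bG,\alpha)$ and $\sum_vG_v(P)>0$, then $E(\bG)>0$ and:
$$[F:K(X)]\leq E(\bH)/E(\bG).$$
\end{theorem}

\begin{proof}
The first assertion holds since $\mu_v(G_v)\geq0$. Let $f_1,\dots,f_d\in F$ be linearly independent over $K(X)$. Let $n:=dN$, and let $h_1,\dots,h_n$ be the functions:
$$f_l\cdot(s_k\circ\alpha),\qquad1\leq l\leq d,\quad0\leq k<N.$$
They are linearly independent over $K$ in $K((z))$, hence over every $C_v$. By \eqref{poles}, their poles on $Z_v$ are bounded by $N\alpha^*Q+\fd'$, where $\fd':=\alpha^*\fd+\sum_l\dv_\infty f_l$. The integers $k_0,\dots,k_n$ and the number $\delta\in K^\times$ of Lemma \ref{det} do not depend on $v$. Since $k_0+k_1,\dots,k_0+k_n$ are distinct non-negative integers, their sum $\Sigma$ is at least $\binom n2$.

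Expand $\det(h_j(x_i))$ by Laplace's rule along its $d$ blocks of $N$ columns. There are at most $d^n$ terms, one for each ordered partition of the points $x_i$ into $d$ sets of $N$ points. Each term is, up to sign, the product of one value $f_l(x_i)$ for every $i$, and of the $d$ determinants $W$ attached to the images of these sets by $\alpha$. By Proposition \ref{cauchy}, \eqref{hyp} therefore holds with:
$$c=-d\binom N2E_v(\bH)+n\big(\eta_v(N)+\epsilon_v\log d\big)\quad\text{and}\quad\phi=NH_v\circ\alpha+\rho'_v,$$
where $\rho'_v:=\rho_v\circ\alpha+\max_l\log^+|f_l|_v$. Lemma \ref{det} and \eqref{adapted} now give:
$$\log|\delta\tau^{nN}|_v+\Sigma\,G_v(P)+\binom n2\mu_v(G_v)\leq\Big(nN-d\binom N2\Big)E_v(\bH)+n\,\eta'_v(N),$$
with $\eta'_v(N):=\eta_v(N)+\epsilon_v\log d+\mu_v(\rho'_v)+G_v(\fd')$. By $\bP_3$, we still have $\sum_v\eta'_v(N)=O(\log N)$.

Sum over $v$. The first term disappears by the product formula. As $\sum_vG_v(P)>0$ and $\Sigma\geq\binom n2$, we obtain:
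$$\binom{dN}2E(\bG)\leq d\binom{N+1}2E(\bH)+O(N\log N).$$
Letting $N$ go to infinity yields $d\,E(\bG)\leq E(\bH)$.
\end{proof}

\section{Construction of potentials}\label{S3}

In this section, we check that the usual Green functions, Archimedean and $p$-adic, define potentials. We work at one place $v$, which is mostly omitted from the notation.

\subsection{Archimedean places}\label{arch}

On $V_\sigma$, let $\mu:=\mu_\sigma$ and $G:=g_\sigma$, with $G(P):=\lim(g_\sigma+\log|z|)$. Condition $\bP_1$ is the Poisson--Jensen formula.

To check $\bP_2$, cover $\partial V_\sigma$ by finitely many compact arcs, each contained in a chart where $|w|\leq1/2$ and where $u=u_0+w^k$ or $u=w^{-k}$ with $k\geq1$. In the second case, $|u-c|\geq1$ if $|c|\leq1$, and $|u-c|\geq|w^k-c^{-1}|$ otherwise. So in both cases, for some $c'$ depending on $c$:
$$\min(1,|u-c|)\geq\min_{\zeta^k=c'}\min(1,|w-\zeta|)^k.$$
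The integral of $|w-\zeta|^{-1/2}$ along a smooth compact arc is bounded independently of $\zeta$, and $\mu$ has a bounded density. Hence there are $s>0$ and $M$ such that $\mu(\max(1,|u-c|^{-s}))\leq M$ for all $c\in\C$. Bounding a maximum by a sum, and using the concavity of the logarithm, we get $\theta_v(u,N)\leq s^{-1}\log(NM)$.

\subsection{Finite places}\label{finite}

Fix a sequence $(w_n)$ in $C_v$ such that $|w_n|$ increases strictly to $1$. To avoid discussing convergence, we denote by $\Lim$ the limit of bounded sequences along a fixed non-principal ultrafilter.

\subsubsection{The disc}\label{disc}
On the disc $\Omega=Z_v$ attached to $\Vfa$, let:
$$G:=-\log|z_v|,\qquad G(P):=-\log|\lc z_v|,\qquad\mu(\phi):=\Lim\phi(w_n),$$
where $\phi$ is integrable when the values $\phi(w_n)$ are bounded for large $n$. By Weierstrass preparation, any $h\in F_v^\times$ is the product of $c\prod_i(z_v-\zeta_i)^{\pm1}$, with $|\zeta_i|<1$, and of a unit of constant absolute value $1$. Both sides of $\bP_1$ are then equal to $\log|c|$.

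\subsubsection{Residue classes}\label{residue}
Let $U$ be an arithmetic surface with a section $Q$, and $X$ the projective completion of $U_K$. Let $\xi$ be the closed point of $Q$ at $v$, and $\Omega\subset X(C_v)$ the set of points that reduce to $\xi$. Choose $m\geq1$ such that $mQ$ has an equation $a\in\cO_{U,\xi}$.

The ring $\widehat\cO_{U,\xi}$ is Cohen--Macaulay, and $a$ and a uniformizer of $\cO_v$ form a system of parameters. This ring is therefore finite and free over $\cO_v[[a]]$. Its rank, computed at $a=0$, is $m$. Thus $a$ maps $\Omega$ onto the open unit disc with degree $m$. Let $x_{n,1},\dots,x_{n,m}$ be the preimages of $w_n$, with multiplicities. We define:
$$G:=-\tfrac1m\log|a|\ \text{ on }\Omega\setminus\{Q\},\qquad G(Q):=-\tfrac1m\log|\lc a|,\qquad G:=0\ \text{ outside }\Omega,$$
and, on the functions that are bounded on the $x_{n,i}$ for large $n$:
$$\mu:=\tfrac1m(\mu_1+\dots+\mu_m),\qquad\mu_i(\phi):=\Lim\phi(x_{n,i}).$$

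It suffices to check $\bP_1$ for non-zero $h$ in $\cO_{U,\xi}\otimes_\OK C_v$, since this ring has fraction field $C_v(X)$. The norm $\mathrm Nh\in\cO_v[[a]]\otimes C_v$ takes at $w_n$ the value $\prod_ih(x_{n,i})$. As $|h|$ is bounded on $\Omega$ and $\log|\mathrm Nh(w_n)|$ converges, $\log|h|$ is integrable. The divisor of $\mathrm Nh$ is $a_*(\dv h_{|\Omega})$, and its leading coefficient in $a$ is $\pm(\lc h)^m(\lc a)^{-\ord_Qh}$. So $\bP_1$ for $h$ is $\bP_1$ for $\mathrm Nh$ on the disc, divided by $m$.

\subsubsection{Conditions $\bP_2$ and $\bP_3$}
We treat both cases together, with $m=1$ and $a=z_v$ for the disc, and write $P$ and $z$ for the marked point and its parameter. Observe that $\mu(G)=0$.

Let $u$ vanish at $P$, and let $L:=\max_i\mu_i(\log^+|u|^{-1})$. If $|c|<e^{-L}$, the ultrametric inequality shows that $\mu(\log^+|u-c|^{-1})\leq L$. If $|c|\geq e^{-L}$, we integrate the inequality:
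$$\log^+|u-c|^{-1}\leq\log^+|u|+\log^+|c|-\log|u-c|,$$
and use that $\mu(\log|u-c|)\geq\log|c|-G(\dv_\infty u)$ by $\bP_1$. In either case:
$$\mu(\log^+|u-c|^{-1})\leq L':=L+\mu(\log^+|u|)+G(\dv_\infty u).$$
Each $\mu_i$ commutes with $\max$, and is at most $m\mu$ on non-negative functions. Hence $\theta_v(u,N)\leq mL'$ for every $N$, which proves $\bP_2$.

Given $h\in F^\times$, for almost all $v$, the parameter $z$ is an equation of the marked section near its closed point at $v$, and $z^{-\ord_Ph}h$ is a unit there. Then $G(P)=0$, the function $h$ has no zero or pole in $\Omega\setminus\{P\}$, and $\log|h|=-(\ord_Ph)\,G$ on this set. For $h=u$, this also gives $L'=0$. So $\bP_3$ holds for these families of potentials.

\subsection{Direct images}\label{direct}
Let $(G,\mu)$ be a potential at $v$ on $(Z,P)$, and $\alpha:(Z,P)\to(X,Q)$ a map. Define:
$$H(x):=G(\alpha^*x)\ \text{ for }x\neq Q,\qquad H(Q):=G(\alpha^*Q)+\log|\tau|,\qquad\nu(\phi):=\mu(\phi\circ\alpha).$$
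If $H\circ\alpha$ is integrable, then $\alpha_*(G,\mu):=(H,\nu)$ is a potential. Indeed $\bP_1$ follows from the relation $\lc(h\circ\alpha)=\tau^{\ord_Qh}\lc h$, and $\bP_2$ is inherited. It satisfies \eqref{adapted} by definition, and the construction is compatible with composition of maps.

For the potential of \ref{arch}, the function $H$ is $\alpha_{\sigma*}g_\sigma$, which is continuous outside $Q$. Let $e$ be the ramification index of $\alpha$ at $P$. When $x$ tends to $Q$, exactly $e$ of its preimages tend to $P$, and they satisfy $\tau z^e\sim t(x)$. Therefore:
\begin{equation}\label{robin}
H(Q)=\lim_Q\,(\alpha_{\sigma*}g_\sigma+\log|t|).
\end{equation}
In particular $0\leq H\leq\log^+|t|^{-1}+O(1)$ outside $Q$, and $H\circ\alpha$ is integrable.

\section{Degree bounds on morphisms between arithmetic surfaces}\label{S4}

We now apply Theorem \ref{ineq} to a pseudoconcave surface $\Vfa$.

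\subsection{}
The constructions of \ref{arch} and \ref{disc} define an adelic potential $\bG_\Vfa=(G_v,\mu_v)_v$ on $\Vfa$. Since $\mu_v(G_v)=0$ at every place:
$$E(\bG_\Vfa)=\sum_vG_v(P)=\lambda.$$

Let $\alpha:\Vfa\to U$ be a non-constant morphism, $Q:=\alpha(P)$, and $X$ the projective completion of $U_K$. We define an adelic potential $\bH_\alpha=(H_v,\nu_v)_v$ on $(X,Q)$ as follows. At the Archimedean places, it is the direct image of $\bG_\Vfa$. At the finite places, it is attached to $(U,Q)$ by \ref{residue}.

\begin{proposition}\label{dictionary}
(1) The energy of $\bH_\alpha$ is $\Ab\cdot\Ab=\lambda D(\alpha)$.

(2) The potential $\bH_\alpha$ is adapted to $(\bG_\Vfa,\alpha)$. If $\alpha=f\circ\beta$ as in Theorem \ref{main}, it is also adapted to $(\bH_\beta,f)$.

(3) If $e$ is the ramification index of $\alpha$ at $P$, then $\sum_vH_v(Q)\geq e\lambda$.
\end{proposition}

\begin{proof}
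(1) At a finite place, $a/t^m$ is a local equation of $m(Q-\dv t)$, with value $\lc a$ at $Q$. So the numbers $E_v(\bH_\alpha)=-\frac1m\log|\lc a|_v$ add up to the first term of \eqref{self}. The Archimedean terms agree by \eqref{robin}.

(2) At the Archimedean places, both assertions follow from \ref{direct}. Let $v$ be finite. As $\alpha$ is a morphism, it maps the disc into $\Omega$. There we have $H_v\circ\alpha=-\frac1m\log|a\circ\alpha|$ and $\dv(a\circ\alpha)=m\,\alpha^*Q$. Hence $\bP_1$ for $a\circ\alpha$ reads:
$$-m\,\mu_v(H_v\circ\alpha)=\log|\tau^m\lc a|_v+m\,G_v(\alpha^*Q),$$
which is \eqref{adapted}. The same computation applies to $f$. Indeed $f$ maps the residue class $\Omega'$ of $\beta(P)$ into $\Omega$, and both the function and the mean of $\bH_\beta$ at $v$ are carried by $\Omega'$.

(3) At every place, we have:
$$H_v(Q)\geq G_v(\alpha^*Q)+\log|\tau|_v\geq e\,G_v(P)+\log|\tau|_v.$$
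The first inequality is an equality if $v$ is Archimedean, and follows from \eqref{adapted} and $\nu_v(H_v)=0$ if $v$ is finite. It remains to sum over $v$.
\end{proof}

\subsection{}
The degree bounds follow at once.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\alpha$ is non-constant, so are $\beta$ and $f_K$, and $f$ is dominant and generically finite. Parts (1) and (3) of Proposition \ref{dictionary}, applied to $\beta$, show that $D(\beta)\geq1$ and that $\bH_\beta$ satisfies the positivity assumption of Theorem \ref{ineq}. By (2), this theorem applies to $f$, $\bH_\beta$ and $\bH_\alpha$, and gives:
\begin{equation*}
\deg f\leq E(\bH_\alpha)/E(\bH_\beta)=D(\alpha)/D(\beta).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{mero} for morphisms]
Apply Theorem \ref{ineq} to $\alpha$, $\bG_\Vfa$ and $\bH_\alpha$.
\end{proof}

\subsection{Example}
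Let $U=\mathbb A^1_\OK$, with coordinate $t$ vanishing along $Q$. The finite places contribute nothing to $E(\bH_\alpha)$. By $\bP_1$, we have $\mu_\sigma(\log|\alpha_\sigma|)=H_\sigma(Q)$, and $\mu_\sigma(\log|\alpha_\sigma-c|)=\log|c|+H_\sigma(c)$ for $c\neq0$. Integrating over $c=\alpha_\sigma(y)$, we recover the holonomy bound of \cite[\S8.3.2]{BC}:
$$[\cM(\Vfa):K(\alpha)]\leq\frac1\lambda\sum_\sigma\iint\log|\alpha_\sigma(x)-\alpha_\sigma(y)|\,d\mu_\sigma(x)\,d\mu_\sigma(y).$$

\section{Meromorphic maps and the field $\cM(\Vfa)$}\label{S5}

In this final section, $\alpha:\Vfa\dashrightarrow U$ is a non-constant meromorphic map, and $\pi$, $\alpha'$ and $A$ are as in \ref{defD}. We now take the direct image of $\bG_\Vfa$ at all places.

\begin{proposition}\label{image}
The direct image $\alpha_*\bG_\Vfa$ is an adelic potential, of energy at most $\Ab\cdot\Ab$.
\end{proposition}

\begin{proof}
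Fix a finite place $v$, and replace $U$ and $B$ by $U_{\cO_v}$ and $\cO_v[[z_v]]$. For a divisor $T$ on $U$, with generic fiber $T_K$, let $\ell_T(x):=-\frac1k\log|b(x)|$, where $b$ is an equation of a Cartier multiple $kT$ at the reduction of $x\in X(C_v)$. We normalize the symmetric local intersection pairing as follows: if $\overline x$ is the closure of a point $x$ outside $T_K$, then $T\cdot\overline x=[K_v(x):K_v]\,\ell_T(x)$. The sum of these pairings over the finite places is the Arakelov degree of the intersection.

We claim that, if $T_K$ does not contain $Q$, then $\ell_T\circ\alpha$ is integrable and:
\begin{equation}\label{proj}
T\cdot A=\mu_v(\ell_T\circ\alpha)+G_v(\alpha^*T_K).
\end{equation}
Since $\cO_v[[z_v]]$ is factorial, we may write $\alpha'^*(kT)=\pi^*\dv h+\Theta$, with $\Theta$ exceptional for $\pi$. The projection formula gives:
$$kT\cdot A=\alpha'^*(kT)\cdot\pi^*P=\dv h\cdot P=-\log|\lc h|.$$
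The divisors $\pm\Theta$ are bounded by a multiple of $\pi^*P$. Hence $k\,\ell_T\circ\alpha+\log|h|$ is bounded in absolute value by a multiple of $G_v$, and has mean zero. So \eqref{proj} is $\bP_1$ for $h$.

Let $H_v$ be as in \ref{direct}. First take $T=\overline x$ with $x\neq Q$. Since $\ell_T\geq0$, and $H_v$ is invariant under conjugation over $K_v$, \eqref{proj} shows that:
$$0\leq H_v(x)\leq\ell_A(x).$$
Next take $T=A-\dv t$, so that $\ell_T=\ell_A+\log|t|$. We see that $\ell_A\circ\alpha$ is integrable, and therefore so is $H_v\circ\alpha$. Moreover, by \eqref{proj} and $\bP_1$ for $t\circ\alpha$:
$$(A-\dv t)\cdot A=\mu_v(\ell_A\circ\alpha)+H_v(Q)\geq\nu_v(H_v)+H_v(Q).$$
For almost all $v$, the left-hand side and $H_v(Q)$ vanish, and hence so does $\nu_v(H_v)$. The other requirements of $\bP_3$ are inherited from $\bG_\Vfa$. Summing over the finite places, and using \eqref{robin} at the Archimedean ones, we obtain $E(\alpha_*\bG_\Vfa)\leq\Ab\cdot\Ab$.
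\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mero}]
By \ref{direct}, the potential $\alpha_*\bG_\Vfa$ is adapted to $(\bG_\Vfa,\alpha)$. Theorem \ref{ineq} and Proposition \ref{image} then give $[\cM(\Vfa):K(U)]\leq D(\alpha)$.

Finally, an element $h$ of $\cM(\Vfa)\setminus K$ is a non-constant element of $K((z))$, hence is transcendental over $K$. It defines a meromorphic map to $\mathbb P^1_\OK$, and so $\cM(\Vfa)$ is finite over $K(h)$.
\end{proof}

The variant of Theorem \ref{main} for meromorphic maps $\alpha=f\circ\beta$, namely the bound $\deg f\leq D(\alpha)/e(\beta)$ of \cite[Theorem 8.1.3]{BC} where $e(\beta)$ is the ramification index of $\beta$ at $P$, follows in the same way. One applies Theorem \ref{ineq} to $f$, $\beta_*\bG_\Vfa$ and $\alpha_*\bG_\Vfa$, noting that the values of $\beta_*\bG_\Vfa$ at the marked point add up to at least $e(\beta)\lambda$.

\end{document}
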